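# An elementary proof of the Dykema–Rørdam theorems on projections in free product C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a reduced free product satisfying Avitzour's condition. Dykema and Rørdam determined the positive cone and scale of its $K_0$-group in the tracial case, and proved that it is properly infinite in the non-tracial case. We give a short proof of both theorems. It rests on one computation with reduced words and on the identity $\|\xi\|^2=\|P\xi\|^2+\|(1-P)\xi\|^2$ for a projection $P$. The same proof gives strict comparison of positive elements in the tracial case.

## 1. Introduction

Let $(A,\varphi)=(A_1,\varphi_1)*(A_2,\varphi_2)$ be the reduced free product of unital C\*-algebras, with respect to states whose GNS representations are faithful. Throughout, we assume that there are unitaries $a\in A_1$ and $b,c\in A_2$ with

$$\varphi(a)=\varphi(b)=\varphi(c)=\varphi(b^*c)=0. \tag{Av}$$

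They need not lie in the centralizer of $\varphi$. Write $\Sigma(A)\subseteq K_0(A)^+$ for the set of classes of projections in $A$.

**Theorem 1.**

(a) *If $\varphi$ is a trace, then*
$$K_0(A)^+=\{\gamma\in K_0(A): K_0(\varphi)(\gamma)>0\}\cup\{0\},$$
$$\Sigma(A)=\{\gamma\in K_0(A): 0<K_0(\varphi)(\gamma)<1\}\cup\{0,[1]\}.$$

(b) *If $\varphi$ is not a trace, then $A$ is properly infinite, and $\Sigma(A)=K_0(A)^+=K_0(A)$.*

This contains both main theorems of Dykema and Rørdam [DR1, Theorems 2 and 4]. They assume in addition that the states are faithful and, in (a), that the images of $K_0(A_1)$ and $K_0(A_2)$ generate $K_0(A)$.

### Previous proofs

The proof in [DR1] moves two projections into free position and then compares them. It uses:

- the spectral analysis of a free pair of projections [ABH];
- faithfulness of the free product state [D2], to construct an endomorphism of $A$ whose range is free from a Haar unitary;
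- a freeness theorem for matrices of circular and semicircular elements, based on random matrix models [V, D1], to pass to $M_n(A)$.

The modern route grew out of [DR1, DR2]. Robert [Ro] calls $(A,\varphi)$ *selfless* if a nontrivial reduced free product $A*C$ embeds in an ultrapower of $A$, preserving the state and fixing $A$. He showed that tracial selfless algebras have strict comparison [Ro, Theorem 3.1].

Selflessness was proved using rapid decay for $C_r^*(\mathbb F_2)$ by Amrutam, Gao, Kunnawalkam Elayavalli and Patchell [AGKP], and for many free products in [HKR]. Ozawa [O] then gave a criterion based on the universal property of Toeplitz–Pimsner algebras. Using it, Flores, Klisse, Ó Cobhthaigh and Pagliero [FKOP] proved selflessness under (Av) when the unitaries lie in the centralizers. Their proof is revisited in [HKPR, Theorem 3.4]. Most recently, Klisse and Pagliero [KP] replaced the Toeplitz criterion by compression relations on two complementary subspaces, using a universal property due to Hasegawa.

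Thus Theorem 1(a) as stated, and strict comparison in the tracial case, are known from [FKOP] and [Ro]. That route first embeds a reduced free product in an ultrapower and then applies comparison results for free products. Because of its centralizer hypothesis, [FKOP] does not cover (b). I know of no proof of [DR1, Theorem 4] in its full generality other than the original one.

### What is new

Our contribution is the proof. Its point is that **the elements being compared need not be made free, even approximately.**

Suppose $\varphi$ is a trace and $p,q\in A$ are projections. Split the GNS space as $PH\oplus QH$ according to the first letter of a word. After conjugating $p$ and $q$ by long words, we have $PpP\approx\varphi(p)P$ and $QqQ\approx\varphi(q)Q$. Up to small errors, a unit vector in the range of $p$ then has at most $\varphi(p)$ of its squared norm in $PH$. A unit vector in the kernel of $q$ has at most $1-\varphi(q)$ of it in $QH$. If $\varphi(p)<\varphi(q)$, these bounds add up to less than $1$, so no unit vector is close to both subspaces. Hence $pqp$ is invertible in $pAp$, and $p\precsim q$.

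To handle matrices we conjugate by a diagonal unitary. To handle the non-tracial case we replace $\varphi$ by a limit $\psi$ of its unitary conjugates. Both parts of Theorem 1 then follow from one comparison statement, Theorem 2 below. None of the results described under "Previous proofs" is used.

The splitting of $H$ and the conjugation by long words go back to the simplicity proofs of Powers [P] and Avitzour [A]. Lemma 4 is a variant of Avitzour's computation; compare [HKR, Lemma 5.2]. The deduction of Theorem 1(b) from Theorem 2 adapts ideas from [DR1, §5].

## 2. Conventions and the comparison theorem

**Free products.** Put $A_i^\circ=\ker\varphi_i$ and $x^\circ=x-\varphi(x)1$. A *reduced word* is a nonempty product of letters taken alternately from $A_1^\circ$ and $A_2^\circ$. We use the defining properties of the reduced free product:

- $1$ and the reduced words span a dense \*-subalgebra $\mathcal A\subseteq A$;
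- $\varphi$ vanishes on reduced words;
- the GNS representation $(H,\Omega)$ of $\varphi$ is faithful, so we may regard $A\subseteq B(H)$.

We also use the elementary fact that $\varphi$ is a trace if $\varphi_1$ and $\varphi_2$ are traces [VDN, §2.5].

**Cuntz comparison.** Matrices of different sizes are compared by padding with zeros, and $1_n$ is the unit of $M_n(A)$. For positive matrices $x,y$ over $A$, write $x\precsim y$ if $z_kyz_k^*\to x$ for some matrices $z_k$ over $A$.

We need only the basic properties of this relation [C; Rø, §2]. It is a preorder that respects direct sums, and on projections it is Murray–von Neumann subequivalence. We have $y^{1/k}\precsim y$. Finally, $x\precsim y$ holds if $x\le y$, and also if $(x-\varepsilon)_+\precsim y$ for all $\varepsilon>0$.

A state $\psi$ on $A$ is extended to matrices by $\psi(x)=\sum_i\psi(x_{ii})$. For $x\in M_n(A)_+$, let $\mu_x$ be the measure on the spectrum of $x$ with $\psi(f(x))=\int f\,d\mu_x$, and put
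$$d_\psi(x)=\mu_x((0,\infty))=\lim_{k\to\infty}\psi(x^{1/k}).$$
The function $d_\psi$ is additive on direct sums and agrees with $\psi$ on projections. It need not be unitarily invariant.

**Theorem 2.** *There is a state $\psi$ on $A$ with the following properties.*

(i) *If $\varphi$ is a trace, then $\psi=\varphi$. If $\varphi$ is not a trace, then neither is $\psi$.*

(ii) *If $x,y\in M_n(A)_+$ and $d_\psi(x)<d_\psi(y)$, then $x\precsim y$.*

## 3. Proof of Theorem 2

### A Hilbert space estimate

**Lemma 3.** *Let $g,h$ be positive contractions on a Hilbert space, let $P,Q$ be projections with $P+Q=1$, and let $0\le s<t\le1$. If $PgP\le sP$ and $QhQ\ge tQ$, then $1-g+h\ge\delta1$ for some $\delta>0$.*

*Proof.* Since $g^2\le g$, we have $\|Pg\|^2=\|Pg^2P\|\le s$. Likewise $\|Q(1-h)\|^2\le1-t$.

If the conclusion fails, there are unit vectors $\xi_k$ with $\langle(1-g+h)\xi_k,\xi_k\rangle\to0$. As $1-g$ and $h$ are positive, $(1-g)\xi_k\to0$ and $h\xi_k\to0$. Hence
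$$1=\|P\xi_k\|^2+\|Q\xi_k\|^2=\|Pg\xi_k\|^2+\|Q(1-h)\xi_k\|^2+o(1)\le s+1-t+o(1),$$
contradicting $s<t$. ∎

### Conjugating by long words

Let $V$ be the linear span of the reduced words that begin and end in $A_1^\circ$. Define unitaries
$$u=ba,\qquad w_j=u^jca\quad(j\ge1).$$

**Lemma 4.** *For each $x\in\mathcal A$ there are scalars $(\lambda_l)_{l\in\mathbb Z}$, only finitely many nonzero, and an integer $m$ such that*
$$w_i^*xw_j\in\lambda_{i-j}1+V\qquad\text{for all } i,j\ge m.$$

*Proof.* Concatenation gives $u^*V\subseteq V$ and $Vu\subseteq V$. So the space
$$N=V+\operatorname{span}\{u^l:l\in\mathbb Z\}$$
satisfies $u^*N\subseteq N$ and $Nu\subseteq N$.

*Step 1: for large $k$, $xu^k$ is a linear combination of reduced words ending in $A_1^\circ$.* Multiplying a reduced word of length $r\ge2$ on the left by an element of $A_1$ or $A_2$ gives a combination of reduced words of length at least $r-1$ with the same last letter. The reduced word $u^k$ has length $2k$ and ends in $a$. So it suffices to take $2k$ greater than the lengths of the words occurring in $x$.

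*Step 2: if $y$ is $1$ or a reduced word ending in $A_1^\circ$, then $u^{-j}y\in N$ for all large $j$.* We use induction on the length of $y$. If $y=1$ or $y$ begins in $A_1^\circ$, then already $y\in N$. Otherwise $y=y_1y_2y'$, where $y_1\in A_2^\circ$, $y_2\in A_1^\circ$, and $y'$ is either $1$ or a reduced word beginning in $A_2^\circ$ and ending in $A_1^\circ$. Then
$$u^*y=a^*(b^*y_1)^\circ y_2y'+\varphi(b^*y_1)\,(a^*y_2)^\circ y'+\varphi(b^*y_1)\varphi(a^*y_2)\,y'.$$
The first two terms lie in $V$, and the induction hypothesis applies to $y'$.

*Step 3.* By Steps 1 and 2, there are $m$ and a finitely supported family $(\lambda_l)$ with $u^{-m}xu^m\in\sum_l\lambda_lu^l+V$. Hence
$$u^{-i}xu^j\in\sum_l\lambda_lu^{l+j-i}+V\qquad(i,j\ge m).$$
Now apply the map $z\mapsto(ca)^*z(ca)$. It fixes $1$ and maps $V$ into $V$. For $l\ge1$ it sends $u^l$ to
$$a^*(c^*b)\,a\,(ba)^{l-1}ca,$$
which lies in $V$ because $\varphi(c^*b)=0$. Since $V^*=V$, it also sends $u^{-l}$ into $V$. So, modulo $V$, only the term $\lambda_{i-j}1$ remains. ∎

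### The state $\psi$, and the proof of (i)

Since $\varphi(V)=0$, Lemma 4 shows that for $x\in\mathcal A$ the sequence $\varphi(w_j^*xw_j)$ is eventually equal to $\lambda_0$. By density,
$$\psi(x)=\lim_{j\to\infty}\varphi(w_j^*xw_j)$$
exists for all $x\in A$ and defines a state. If $\varphi$ is a trace, then $\psi=\varphi$.

The reduced word $w_j$ begins with $ba$. So for $x\in A_1^\circ$ and $y\in A_2^\circ$, both $w_j^*xw_j$ and $w_j^*(byb^*)w_j$ are reduced words, the latter after cancelling $b^*b$ twice. Therefore
$$\psi(x)=\varphi_1(x)\quad(x\in A_1),\qquad\psi(byb^*)=\varphi_2(y)\quad(y\in A_2).$$
If $\psi$ is a trace, then so are $\varphi_1$ and $\varphi_2$, and hence so is $\varphi$. This proves (i).

### Compressing to a scalar

Let $Q$ be the projection onto the closed span of the vectors $z\Omega$, where $z$ is a reduced word beginning in $A_1^\circ$. Let $P$ be the projection onto the closed span of the vectors $z\Omega$, where $z$ is $1$ or a reduced word beginning in $A_2^\circ$. Since $\varphi$ vanishes on reduced words, these two subspaces are orthogonal, and so $P+Q=1$. Moreover,
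$$PVP=0,\qquad bQ=PbQ. \tag{1}$$
The first identity holds because $z_1^*vz_2$ is reduced whenever $v$ is a reduced word beginning and ending in $A_1^\circ$ and $z_1,z_2$ are as in the definition of $P$. The second holds because $b\in A_2^\circ$. We let $P$, $Q$ and $b$ act diagonally on $H^n$.

**Lemma 5.** *Let $x\in M_n(A)$ be self-adjoint, let $\varepsilon>0$, and let $R$ be $P$ or $Q$. There is a unitary $U\in M_n(A)$ with*
$$\big\|RU^*xUR-\tfrac1n\psi(x)R\big\|<\varepsilon.$$

*Proof.* For $z\in A$ and fixed $i,j\ge1$, we have
$$Pw_{ik}^*\,z\,w_{jk}P\longrightarrow\delta_{ij}\,\psi(z)P\quad\text{in norm as }k\to\infty, \tag{2}$$
where the subscripts $ik$ and $jk$ are products. Indeed, for $z\in\mathcal A$ and large $k$, the left side equals $\lambda_{(i-j)k}P$ by Lemma 4 and (1). This is $\psi(z)P$ if $i=j$, and is eventually $0$ otherwise. The general case follows by density.

Conjugating $x$ by a scalar unitary matrix conjugates the self-adjoint scalar matrix $[\psi(x_{ij})]$ in the same way, and leaves its trace $\psi(x)$ unchanged. First diagonalize this matrix. Then conjugate by the Fourier matrix, whose entries all have modulus $n^{-1/2}$. We may thus assume that $\psi(x_{ii})=\psi(x)/n$ for every $i$.

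By (2), the unitary $U=\operatorname{diag}(w_k,w_{2k},\dots,w_{nk})$ now works for $R=P$ when $k$ is large. Since $bQ=PbQ$, the unitary $Ub$ then works for $R=Q$. ∎

### Proof of (ii)

We may assume $\|y\|\le1$. Choose $k$ so that $h=y^{1/k}$ satisfies $\psi(h)>d_\psi(x)$. Given $\varepsilon>0$, use functional calculus to define
$$g=\min(x/\varepsilon,1),\qquad r=(x-\varepsilon)_+^{1/2}.$$
Then $(1-g)r=0$ and $\psi(g)\le d_\psi(x)<\psi(h)$. Choose $s,t$ with $\psi(g)/n<s<t<\psi(h)/n$.

Lemma 5 gives unitaries $U_1,U_2\in M_n(A)$ with
$$PU_1^*gU_1P\le sP,\qquad QU_2^*hU_2Q\ge tQ.$$
Put $U=U_1U_2^*$. By Lemma 3, there is $\delta>0$ with
$$1-g+UhU^*\ge\delta1.$$
Multiplying on both sides by $r$ gives
$$\delta\,(x-\varepsilon)_+\le rUhU^*r\precsim h\precsim y.$$
As $\varepsilon$ was arbitrary, $x\precsim y$. This proves Theorem 2. ∎

For projections $x=p$ and $y=q$, one can simply take $g=r=p$ and $h=q$. Then $v=qU^*p\,(pUqU^*p)^{-1/2}$, with the inverse taken in $pM_n(A)p$, satisfies $v^*v=p$ and $vv^*\le q$.

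## 4. Proof of Theorem 1

**(a)** Here $\psi=\varphi$. Let $\gamma=[p]-[q]$ satisfy $K_0(\varphi)(\gamma)=\varphi(p)-\varphi(q)>0$. By Theorem 2, $q$ is equivalent to a projection $q'\le p$. So $\gamma=[p-q']\in K_0(A)^+$. If also $K_0(\varphi)(\gamma)<1$, then Theorem 2 gives $p-q'\precsim1_A$, so $\gamma\in\Sigma(A)$.

For the reverse inclusions it suffices to know that $\varphi$ is faithful. If $\varphi(x^*x)=0$, then for every $z\in A$,
$$\|xz\Omega\|^2=\varphi(z^*x^*xz)=\varphi(xzz^*x^*)\le\|z\|^2\varphi(xx^*)=0,$$
so $x=0$. Hence every nonzero projection over $A$ has positive trace, and every projection in $A$ other than $0$ and $1$ has trace in $(0,1)$.

**(b)** Here $\psi$ is not a trace, so it is not unitarily invariant. Choose $x\in A_+$ and a unitary $v\in A$ with $\psi(x)<\psi(vxv^*)$. We have
$$\psi(x)=\int_0^\infty\mu_x((t,\infty))\,dt=\int_0^\infty d_\psi\big((x-t)_+\big)\,dt,$$
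and similarly for $vxv^*$. So some $y=(x-t)_+$ satisfies $d_\psi(y)<d_\psi(vyv^*)$.

Choose $k$ with $2+k\,d_\psi(y)<k\,d_\psi(vyv^*)$, and put $Y=y^{\oplus k}\in M_k(A)$. By Theorem 2,
$$1_2\oplus Y\precsim(vyv^*)^{\oplus k}\precsim Y.$$
Iterating gives $1_{2m}\precsim Y\precsim1_k$ for every $m$.

Taking $m=k+1$, we find $k+1$ mutually orthogonal projections in $M_k(A)$, each equivalent to $1_2$. Their $\psi$-values add up to at most $k$, so one of them, say $e$, has $\psi(e)<1$. Theorem 2 now gives
$$1_2\sim e\precsim1_A.$$
Thus $A$ is properly infinite.

It follows that $1_n\precsim1_A$ for all $n$, so every projection over $A$ is equivalent to a projection in $A$. Hence $\Sigma(A)=K_0(A)^+$. Given a projection $q$ over $A$, choose a projection $f\in A$ with $f\sim1_A\oplus q$. Then $-[q]=[1_A-f]\in K_0(A)^+$. Therefore $K_0(A)^+=K_0(A)$. ∎
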